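\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amstext,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\HH}{\mathbb{H}}

\title{Green functions of half-spaces for the relativistic $\alpha$-stable process via Wiener--Hopf factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp two-sided estimates, due to Grzywny and Ryznar, for the Green function of a half-space for {\it the relativistic $\alpha$-stable process} on $\Rd$, for all $d\ge1$ and $0<\alpha<2$.

The Wiener--Hopf factorization expresses the Green function through one kernel $u$. We show that $u(z)$ is comparable with $(z_d\vee z_d^{\alpha/2})|z|^{-d}$, by iterating the convolution equation satisfied by an infinitely divisible density. Thus $u$ is comparable with the classical Poisson kernel multiplied by a function of the height, and the Green function is estimated by a one-dimensional integral. No Harnack or boundary Harnack principle, and no sharp estimates of heat kernels or exit times, are used.
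\end{abstract}

\textbf{Keywords:} relativistic stable process, Green function, half-space, Wiener--Hopf factorization\\

\textbf{Mathematics Subject Classifications (2020):} 60J45, 60G51

\section{Introduction}

The {\it relativistic $\alpha$-stable process} is the L\'evy process on $\Rd$ generated by
$$
mI-(m^{2/\alpha}I-\Delta)^{\alpha/2},\qquad 0<\alpha<2,\ m>0.
$$
When $\alpha=1$, this is the negative of the kinetic energy operator of a relativistic particle. The process resembles the isotropic stable process at small scales and the Brownian motion at large ones. Both regimes appear in the Green function $G_\HH(x,y)$ of the half-space $\HH=\{x\in\Rd:x_d>0\}$.

Sharp bounds for $G_\HH$ were found by Grzywny and Ryznar \cite[Theorems 3.2 and 5.3]{GR}. Their argument starts from the formula for the $m$-resolvent of $\HH$ and the near-diagonal bounds in \cite{BMR}. It proceeds through the half-line, exit times and killed transition densities, and it reaches the boundary by the boundary Harnack principle from \cite{Ry}. Chen, Kim and Song extended the result to half-space-like sets \cite{CKS1}, and then recovered it by integrating Dirichlet heat kernel estimates \cite{CKS2}. Chen and Kim \cite{CK} obtained such heat kernel estimates for a large class of symmetric L\'evy processes, using the parabolic Harnack inequality. The half-space theorems of \cite{KSV} and \cite{GK} rest on the boundary Harnack principle and on global scaling conditions which exclude the relativistic process.

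The aim of this paper is to prove the two theorems of Grzywny and Ryznar directly, by one argument for all $d$ and $\alpha$. For $m=1$ the argument consists of the relations
$$
G_\HH(x,y)=\int_\HH u(x-z)u(y-z)\,dz,\qquad
u(z)\approx\frac{z_d\vee z_d^{\alpha/2}}{|z|^d}\,{\bf 1}_\HH(z),
$$
followed by an integration. Besides basic facts on killed processes, we quote two textbook results: the one-dimensional Wiener--Hopf factorization and the growth rate of the Mittag-Leffler function.

One formula in the arXiv version of \cite[Theorem 5.3]{GR} needs a correction. For $|x-y|\le3$ the boundary factor must involve $x_dy_d/|x-y|^2$ in place of $(x_d\wedge y_d)/|x-y|$. We prove the corrected formula, which is the comparison with the stable Green function announced in \cite{GR}. The printed one is false in general; see Remark \ref{correction}.

The factorization of the Green function is classical on the line; see \cite[P19.3]{Sp} and \cite[Theorem VI.20]{Be}. For half-spaces it is due to Tamura and Tanaka \cite{TT1,TT2}, who used it to compute the stable Green function. The one-dimensional estimate in Lemma \ref{slab} is also known; compare \cite{KMR}. We include short proofs of both. The closest work in method is that of Denisov and Wachtel \cite{DW}. They obtain asymptotics of half-space Green functions of random walks from the multidimensional Baxter--Spitzer identity and a recurrence in the time variable. We use an equation in the space variable instead; see \cite{SH} for this equation and \cite{CM} for related identities for one-dimensional ladder processes. The step that we have not found in the literature is the pointwise estimate of $u$ by iteration of that equation (Theorem \ref{kernel}).

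Section 2 fixes the notation and contains two preliminary lemmas. In Section 3 we construct $u$ and factorize the Green function. Section 4 is the core of the paper: it contains the estimate of $u$ and the resulting integral bound for $G_\HH$. This integral is evaluated for the half-line in Section 5 and for $d\ge2$ in Section 6.

\section{Preliminaries}

The letters $c,C$ stand for positive constants which depend only on $d$ and $\alpha$ and may differ between occurrences. We write $f\approx g$ if $cg\le f\le Cg$; the value $\infty$ is allowed. Points of $\Rd$ are written as $x=({\bf x},x_d)$. For $d=1$ the bold variables, and integrals with respect to them, are to be omitted.

By scaling, the Green function for the parameter $m$ equals
$$m^{(d-\alpha)/\alpha}G_\HH(m^{1/\alpha}x,m^{1/\alpha}y),$$
where $G_\HH$ corresponds to $m=1$. So we take $m=1$ from now on. Put
$$
a=\alpha/2,\qquad \phi(\xi)=(1+\xi)^a-1,\qquad V(t)=t\vee t^a .
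$$
Then $\phi(\xi^2)\approx V(1/\xi)^{-2}$ for $\xi>0$, and
\begin{equation}\label{Vscale}
k^aV(t)\le V(kt)\le kV(t),\qquad k\ge1,\ t>0.
\end{equation}

Let $T_t$ be the subordinator with $Ee^{-\xi T_t}=e^{-t\phi(\xi)}$. Let $B_s$ be an independent Brownian motion with density $g_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. The relativistic process is $X_t=B_{T_t}$, and its density is $p_t(x)=Eg_{T_t}(x)$. We write $X_t=({\bf X}_t,Y_t)$. Unless a superscript indicates the starting point, processes start from $0$.

Let $\tau_\HH$ be the first exit time from $\HH$, and let $p^\HH_t(x,y)$ be the transition density of the process killed at $\tau_\HH$, given by Hunt's formula. It is symmetric, continuous in $y\in\HH$, and satisfies the Chapman--Kolmogorov equation (see \cite{ChZ,Ry}). The {\it $\lambda$-Green function} is
$$
G^\lambda_\HH(x,y)=\int_0^\infty e^{-\lambda t}p_t^\HH(x,y)\,dt,\qquad \lambda\ge0,
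$$
and $G_\HH=G^0_\HH$. The first lemma allows us to disregard null sets.

\begin{lem}\label{everywhere}
Let $\lambda\ge0$, $x\in\HH$, and let $F:\HH\to[0,\infty]$ be continuous. If $cF\le G^\lambda_\HH(x,\cdot)\le CF$ almost everywhere on $\HH$, then these inequalities hold everywhere on $\HH$.
\end{lem}

\begin{proof}
By Fatou's lemma $G^\lambda_\HH(x,\cdot)$ is lower semicontinuous, which gives the upper bound. Next,
$$
G^\lambda_\HH(x,y)\ge e^{-\lambda t}\int_\HH G^\lambda_\HH(x,z)p^\HH_t(z,y)\,dz\ge c\,e^{-\lambda t}E^y[F(X_t);t<\tau_\HH].
$$
Let $t\to0$ and use the right continuity of paths and Fatou's lemma.
\end{proof}

We use the following form of the Wiener--Hopf factorization \cite[Theorem VI.5]{Be}.

\begin{thm}\label{WH}
Let $\tilde Y$ be a symmetric real L\'evy process such that $\tilde Y_t$ has a density for every $t>0$. Let $\sigma$ be an independent exponential time with rate $q>0$, and put $\tilde J=-\inf_{t\le\sigma}\tilde Y_t$. Then $\tilde J$ and $\tilde Y_\sigma+\tilde J$ are independent, and each has the Laplace transform
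$$
\xi\mapsto\exp\left(\int_0^\infty e^{-qt}E[e^{-\xi\tilde Y_t}-1;\tilde Y_t>0]\,\frac{dt}t\right).
$$
\end{thm}

We will also use Frullani's integral $\int_0^\infty(e^{-bt}-e^{-b't})\,dt/t=\ln(b'/b)$, $b,b'>0$. The basic object for us is
$$
\Pi_\lambda(w)=\int_0^\infty e^{-\lambda t}p_t(w)\,\frac{dt}t,\qquad \lambda\ge0.
$$
Although $p_t$ has no scaling, $\Pi_0$ is comparable with a homogeneous function.

\begin{lem}\label{Pi}
We have $\Pi_0(w)\approx|w|^{-d}$ for $w\neq0$.
\end{lem}

\begin{proof}
The measure $M(ds)=s\int_0^\infty P(T_t\in ds)\,dt/t$ has the Laplace transform
$$
\int_0^\infty\phi'(\xi)e^{-t\phi(\xi)}dt=\frac{\phi'(\xi)}{\phi(\xi)}=a\sum_{n=0}^\infty(1+\xi)^{-na-1}.
$$
Hence it has the density $ae^{-s}\sum_{n\ge0}s^{na}/\Gamma(na+1)$. The series is the Mittag-Leffler function of index $a$ evaluated at $s^a$, and it is asymptotic to $e^s/a$ as $s\to\infty$ \cite[Section 18.1]{Er}. So the density is positive and continuous, with limits $a$ at zero and $1$ at infinity. Therefore
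$$
\Pi_0(w)=\int_0^\infty g_s(w)\,\frac{M(ds)}s\approx\int_0^\infty g_s(w)\,\frac{ds}s=\frac{\Gamma(d/2)}{\pi^{d/2}|w|^d}. \qedhere
$$
\end{proof}

\section{Factorization of Green function}

Let $\lambda>0$. Since $E|X_t|^2=d\alpha t$, we have $\int|w|\Pi_\lambda(w)dw<\infty$. Let $W_\lambda$ be the sum of the points of a Poisson point process on $\HH$ with intensity $\Pi_\lambda(w)dw$. Then $E|W_\lambda|<\infty$ and
\begin{equation}\label{LK}
Ee^{\theta\cdot W_\lambda}=\exp\left(\int_\HH(e^{\theta\cdot w}-1)\Pi_\lambda(w)\,dw\right)
\end{equation}
whenever $\theta_1,\dots,\theta_{d-1}$ are purely imaginary and $\mathrm{Re}\,\theta_d\le0$. The intensity has infinite mass, so $W_\lambda\in\HH$ almost surely.

\begin{lem}\label{construction}
The measure $\lambda^{-1/2}P(W_\lambda\in dz)$ has a density $u_\lambda$, which vanishes outside $\HH$. As $\lambda$ decreases to $0$, the densities increase a.e.\ to a function $u=u_0$. For almost every $z\in\HH$,
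\begin{align}
|z|\,u(z)&\le C\int_\HH u(z-w)\,|w|^{1-d}\,dw,\label{up}\\
z_d\,u(z)&\ge c\int_\HH u(z-w)\,w_d|w|^{-d}\,dw.\label{low}
\end{align}
\end{lem}

\begin{proof}
Differentiating the characteristic function in (\ref{LK}) gives the identity of vector measures
$$
z\,P(W_\lambda\in dz)=E\big[(z-W_\lambda)\,(\Pi_\lambda{\bf 1}_\HH)(z-W_\lambda)\big]\,dz .
$$
Its last coordinate shows that $W_\lambda$ has a density. So the identity reads
\begin{equation}\label{vector}
z\,u_\lambda(z)=\int_\HH u_\lambda(z-w)\,w\,\Pi_\lambda(w)\,dw\quad\text{a.e.}
\end{equation}

For $0<\lambda'<\lambda$ we have $\int_\HH(\Pi_{\lambda'}-\Pi_\lambda)=\frac12\ln(\lambda/\lambda')$. Thus the Poisson process for $\lambda'$ is the union of the one for $\lambda$ and an independent one, which is empty with probability $(\lambda'/\lambda)^{1/2}$. This gives $u_{\lambda'}\ge u_\lambda$ a.e., and we put $u=\sup_nu_{1/n}$.

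Now take the norm in (\ref{vector}) for (\ref{up}), and the last coordinate for (\ref{low}). In both cases let $\lambda=1/n\to0$ by monotone convergence and apply Lemma \ref{Pi}.
\end{proof}

We call $u$ the {\it ladder kernel}. The next identity is of the type proved in \cite{TT2}. For our process it reduces to Theorem \ref{WH}.

\begin{prop}\label{factor}
For $\lambda\ge0$, $x\in\HH$ and almost every $y\in\HH$,
$$
G^\lambda_\HH(x,y)=\int_\HH u_\lambda(x-z)\,u_\lambda(y-z)\,dz .
$$
\end{prop}

\begin{proof}
By monotone convergence we may assume that $\lambda>0$. Let $\sigma$ be an independent exponential time with rate $\lambda$, and put $J=-\inf_{t\le\sigma}Y_t$. Let $W,W'$ be independent copies of $W_\lambda$. We claim that
\begin{equation}\label{law}
({\bf X}_\sigma,\,J,\,Y_\sigma+J)\ \text{ has the law of }\ ({\bf W}'-{\bf W},\,W_d,\,W'_d).
\end{equation}

Fix $\eta\in\mathbb{R}^{d-1}$ and put $\kappa=|\eta|^2$. Given $T$, $Y$ and $\sigma$, the factor $e^{i\eta\cdot{\bf X}_t}$ has the mean $e^{-\kappa T_t}$. Let $\tilde Y$ be the one-dimensional Brownian motion subordinated by a subordinator with the Laplace exponent $\phi(\kappa+\cdot)-\phi(\kappa)$. Comparing the laws of increments, we see that
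$$
E[e^{-\kappa T_t}\Phi(Y)]=e^{-t\phi(\kappa)}E\Phi(\tilde Y)
$$
for bounded functionals $\Phi$ of the path on $[0,t]$. Hence Theorem \ref{WH} with $q=\lambda+\phi(\kappa)$ gives, for $\xi,\zeta\ge0$,
$$
Ee^{i\eta\cdot{\bf X}_\sigma-\xi J-\zeta(Y_\sigma+J)}=\frac\lambda q\,e^{A(\xi)}e^{A(\zeta)},
$$
where
$$
A(\xi)=\int_0^\infty e^{-\lambda t}E[e^{-\kappa T_t}(e^{-\xi Y_t}-1);Y_t>0]\,\frac{dt}t .
$$
By symmetry and Frullani's integral,
$$
\frac12\ln\frac\lambda q=\int_0^\infty e^{-\lambda t}E[e^{-\kappa T_t}-1;Y_t>0]\,\frac{dt}t .
$$
The sum of the last two integrals is $\int_\HH(e^{\pm i\eta\cdot{\bf w}-\xi w_d}-1)\Pi_\lambda(w)dw$, with either sign. So $(\lambda/q)^{1/2}e^{A(\xi)}=Ee^{\pm i\eta\cdot{\bf W}-\xi W_d}$ by (\ref{LK}), and (\ref{law}) follows.

In particular $J$ has no atoms. Thus, up to a null event, the path $x+X$ stays in $\HH$ until $\sigma$ exactly when $J<x_d$. For Borel $f\ge0$ we get
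\begin{align*}
\lambda\int_\HH G^\lambda_\HH(x,y)f(y)\,dy&=E[f(x+X_\sigma);J<x_d]\\
&=E[f(x-W+W');x-W\in\HH].
\end{align*}
The vectors $W,W'$ have the density $\lambda^{1/2}u_\lambda$, and the substitution $z=x-w$, $y=z+w'$ finishes the proof.
\end{proof}

\section{Estimates of ladder kernel}

We begin with the mass of a slab. Formula (\ref{BD}) below is a version of the Baxter--Donsker formula \cite{BD}.

\begin{lem}\label{slab}
Let $Z$ be a standard Cauchy variable. For $\lambda\ge0$ and $\xi>0$,
\begin{equation}\label{BD}
L_\lambda(\xi):=\int_\HH e^{-\xi w_d}u_\lambda(w)\,dw=\exp\left(-\tfrac12E\ln\big(\lambda+\phi(\xi^2Z^2)\big)\right).
\end{equation}
Moreover,
$$
N(t):=\int_{\{0<w_d<t\}}u(w)\,dw\approx V(t),\qquad t>0.
$$
\end{lem}

\begin{proof}
Since $e^{-\xi|y|}=Ee^{i\xi Zy}$, we have
$$E[e^{-\xi Y_t}-1;Y_t>0]=\tfrac12E[e^{-t\phi(\xi^2Z^2)}-1].$$
So (\ref{BD}) follows from (\ref{LK}) and Frullani's integral for $\lambda>0$, and by monotone convergence for $\lambda=0$.

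By concavity, $\phi(\xi^2Z^2)/\phi(\xi^2)$ lies between $1$ and $Z^2$. As $E|\ln Z^2|<\infty$, we obtain $L_0(\xi)\approx\phi(\xi^2)^{-1/2}\approx V(1/\xi)$. Hence $N(t)\le eL_0(1/t)\le CV(t)$. For $k\ge1$, splitting the integral $L_0(k/t)$ at $w_d=t$ gives
$$
N(t)\ge L_0(k/t)-e^{-k/2}L_0(k/(2t))\ge(c-Ce^{-k/2})V(t/k).
$$
It remains to fix a large $k$ and use (\ref{Vscale}).
\end{proof}

The following theorem is the main step of the paper.

\begin{thm}\label{kernel}
For almost every $z\in\HH$,
$$
u(z)\approx\frac{V(z_d)}{|z|^d}.
$$
\end{thm}

\begin{proof}
Put $I_k(w)=|w|^{k-d}{\bf 1}_\HH(w)$. We first check that
\begin{equation}\label{riesz}
I_1*I_k\le CI_{k+1},\qquad 1\le k\le d-1.
\end{equation}
Both sides vanish outside $\HH$ and are homogeneous of the same degree, so it suffices to consider $z\in\HH$ with $|z|=1$. The integrand $I_1(w)I_k(z-w)$ then vanishes outside the slab $0<w_d<1$. For $|w|\le2$ it is at most $C(|w|^{1-d}+|z-w|^{k-d})$, because $|w|\vee|z-w|\ge1/2$. For $|w|>2$ it is at most $C|w|^{-d}$, which is integrable over that part of the slab. This proves (\ref{riesz}).

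Next we show by induction that, almost everywhere,
\begin{equation}\label{induction}
|z|^ku(z)\le C\,u*I_k(z),\qquad k=1,\dots,d.
\end{equation}
For $k=1$ this is (\ref{up}). If it holds for some $k<d$, then by (\ref{up}) and (\ref{riesz}),
\begin{align*}
|z|^{k+1}u(z)&\le C\int(|z-w|+|w|)\,u(z-w)I_k(w)\,dw\\
&\le C\,u*I_1*I_k(z)+C\,u*I_{k+1}(z)\le C\,u*I_{k+1}(z).
\end{align*}
All functions here are nonnegative, so Tonelli's theorem justifies the rearrangements. Since $I_d={\bf 1}_\HH$, we have $u*I_d(z)=N(z_d)$. Thus (\ref{induction}) with $k=d$ and Lemma \ref{slab} give the upper bound.

For the lower bound let $Q_t=\{w:0<w_d<t,\ |{\bf w}|\le Rt\}$. By the upper bound, the part of the slab $0<w_d<t$ outside $Q_t$ carries $u$-mass at most
$$
CtV(t)\int_{|{\bf w}|>Rt}|{\bf w}|^{-d}\,d{\bf w}\le CV(t)/R.
$$
(For $d=1$ this part is empty.) By Lemma \ref{slab} we can fix $R=R(d,\alpha)$ such that $\int_{Q_t}u\ge cV(t)$ for all $t>0$. Take $t=z_d/2$. For $w\in Q_t$ we have $z_d-w_d\ge z_d/2$ and $|z-w|\le(R+2)|z|$. So (\ref{low}) yields
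$$
z_d\,u(z)\ge c\int_{Q_t}u(w)\frac{z_d-w_d}{|z-w|^d}\,dw\ge c\,\frac{z_dV(z_d)}{|z|^d}. \qedhere
$$
\end{proof}

In the rest of the paper, for $x,y\in\HH$, we write
$$
r=|x-y|,\qquad \delta=x_d\wedge y_d,\qquad h=|x_d-y_d|\le r,
$$
and we put $v(t)=V(t)/t=1\vee t^{a-1}$.

\begin{cor}\label{integral}
For $d\ge1$ and all $x,y\in\HH$,
$$
G_\HH(x,y)\approx F(x,y):=\int_0^\delta\frac{V(s)V(s+h)}{(r+s)^d}\,\frac{ds}s .
$$
\end{cor}

\begin{proof}
Let $K_t({\bf w})=\Gamma(d/2)\pi^{-d/2}\,t\,(|{\bf w}|^2+t^2)^{-d/2}$ be the classical Poisson kernel of $\HH$. It satisfies $K_s*K_t=K_{s+t}$ on $\mathbb{R}^{d-1}$; for $d=1$ it equals $1$. Theorem \ref{kernel} says that $u(z)\approx v(z_d)K_{z_d}({\bf z})$. Insert this in Proposition \ref{factor}, integrate over ${\bf z}$, and substitute $s=\delta-z_d$. For almost every $y$ we get
$$
G_\HH(x,y)\approx\int_0^\delta v(s)v(s+h)K_{2s+h}({\bf x}-{\bf y})\,ds\approx F(x,y),
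$$
since $K_{2s+h}({\bf x}-{\bf y})\approx(s+h)(r+s)^{-d}$.

By Lemma \ref{everywhere} it remains to check that $F(x,\cdot)$ is continuous with values in $[0,\infty]$. At $y\ne x$ this follows by dominated convergence. At $y=x$ it follows from Fatou's lemma and the inequality $F(x,y)\le F(x,x)$, which holds because $V(s+h)/(r+s)\le v(s+h)\le v(s)$.
\end{proof}

\section{Green function of half-line}

Here $d=1$, so $h=r$ and $\delta=x\wedge y$. The following result is \cite[Theorem 3.2]{GR}.

\begin{thm}\label{halfline}
For $x,y>0$,
$$
G_{(0,\infty)}(x,y)\approx G^1_{(0,\infty)}(x,y)+(x\wedge y)\vee(x\wedge y)^{\alpha/2}.
$$
\end{thm}

\begin{proof}
Differentiation in $\xi$ shows that $E\ln(1+\xi^2Z^2)=2\ln(1+\xi)$. So $L_1(\xi)=(1+\xi)^{-a}$ by (\ref{BD}), that is, $u_1(s)=s^{a-1}e^{-s}/\Gamma(a)$. By Proposition \ref{factor},
$$
G^1_{(0,\infty)}(x,y)=\int_0^\delta u_1(s)u_1(s+r)\,ds
$$
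for almost every $y$. As $u_1$ is decreasing, the right side is continuous in $y$ by the argument used for $F$. Hence the equality holds for all $y$, by Lemma \ref{everywhere}.

Now $v\approx u_1+1$ and $u_1(s+r)\le u_1(s)$. Therefore
$$
v(s)v(s+r)\approx u_1(s)u_1(s+r)+v(s).
$$
Integrate over $(0,\delta)$. The left side gives $F(x,y)$, and $\int_0^\delta v(s)ds\approx V(\delta)$. Corollary \ref{integral} completes the proof.
\end{proof}

\section{Green function of $\HH\subset\Rd$, $d\ge2$}

On the diagonal we have $F(x,x)=\infty$, so we assume that $x\ne y$.

\begin{lem}\label{twoterms}
We have $G_\HH(x,y)\approx D+S$, where
$$
D=\frac{\min\{V(x_d)V(y_d),V(r)^2\}}{r^d},\qquad S=\int_r^{r\vee\delta}\frac{V(s)^2}{s^{d+1}}\,ds .
$$
\end{lem}

\begin{proof}
For $0<s<t$, (\ref{Vscale}) shows that the ratio of $V(s)V(s+h)$ to $V(t)V(t+h)$ lies between $(s/t)^2$ and $(s/t)^a$. Hence
$$
\int_0^tV(s)V(s+h)\,\frac{ds}s\approx V(t)V(t+h).
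$$
If $\delta\le r$, this gives $F(x,y)\approx V(x_d)V(y_d)r^{-d}$. In this case $S=0$ and $V(x_d)V(y_d)\le V(r)V(2r)\le2V(r)^2$, so the claim holds. If $\delta>r$, then the integral over $(0,r)$ in $F$ is comparable with $V(r)^2r^{-d}=D$. The integral over $(r,\delta)$ is comparable with $S$, since there $s+h\approx r+s\approx s$.
\end{proof}

We can now prove \cite[Theorem 5.3]{GR}, with the correction explained in Remark \ref{correction}. The bounds for distant points, stated there for $|x-y|>3$, are given here for $|x-y|\ge1$.

\begin{thm}\label{main}
Let $x,y\in\HH$. If $d\ge3$, then
\begin{align*}
G_\HH(x,y)&\approx\min\left\{\frac{(x_d\vee x_d^{\alpha/2})(y_d\vee y_d^{\alpha/2})}{|x-y|^d},\frac1{|x-y|^{d-2}}\right\},&&|x-y|\ge1,\\
G_\HH(x,y)&\approx\left[\left(\frac{x_dy_d}{|x-y|^2}\right)^{\alpha/2}\wedge1\right]\frac1{|x-y|^{d-\alpha}},&&|x-y|\le3.
\end{align*}
If $d=2$, then
\begin{align*}
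G_\HH(x,y)&\approx\ln\left(1+4\,\frac{(x_2\vee x_2^{\alpha/2})(y_2\vee y_2^{\alpha/2})}{|x-y|^2}\right),&&|x-y|\ge1,\\
G_\HH(x,y)&\approx\left[\left(\frac{x_2y_2}{|x-y|^2}\right)^{\alpha/2}\wedge1\right]\frac1{|x-y|^{2-\alpha}}+\ln(1\vee(x_2\wedge y_2)),&&|x-y|\le3.
\end{align*}
\end{thm}

\begin{proof}
We apply Lemma \ref{twoterms}. For $r\ge1$ we have $V(r)=r$. For $r\le3$ we have
\begin{equation}\label{near}
D\approx\big[(x_dy_d/r^2)^{a}\wedge1\big]\,r^{\alpha-d}.
\end{equation}
Indeed, $V(t)\approx t^a$ for $t\le6$. If $\delta\le r$, then $x_d,y_d,r\le6$, while if $\delta>r$, then both sides of (\ref{near}) are comparable with $r^{\alpha-d}$.

Let $d\ge3$. If $S\ne0$, then $\delta>r$. As $V(s)\le V(r)s/r$ for $s\ge r$, we then get $S\le V(r)^2r^{-d}=D$. Thus $G_\HH(x,y)\approx D$, which gives both assertions.

Let $d=2$ and $r\ge1$, and put $\rho=V(x_2)V(y_2)/r^2$. If $\delta\le r$, then $\rho\le2$ and $D+S=\rho\wedge1\approx\ln(1+4\rho)$. If $\delta>r$, then $(\delta/r)^2\le\rho\le2(\delta/r)^2$ and $D+S=1+\ln(\delta/r)\approx\ln(1+4\rho)$.

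Finally let $d=2$ and $r\le3$. By (\ref{near}) it suffices to show that
$$|S-\ln(1\vee\delta)|\le CD.$$
If $\delta\le r\wedge1$, both terms on the left vanish. Otherwise $\delta>r/3$, so $D\approx r^{\alpha-2}\ge3^{\alpha-2}$. The range $s<1$ contributes at most $r^{\alpha-2}/(2-\alpha)$ to $S$. In the range $s\ge1$ the integrand is $1/s$, so that contribution differs from $\ln(1\vee\delta)$ by at most $\ln3$.
\end{proof}

\begin{rem}\label{correction}\rm
For $|x-y|\le3$, the arXiv version of \cite[Theorem 5.3]{GR} has the factor $(\delta/r)^{\alpha/2}\wedge1$ where Theorem \ref{main} has $(x_dy_d/r^2)^{\alpha/2}\wedge1$. The second factor is always at most a constant multiple of the first, and the two are comparable when $x_d\vee y_d\ge r$. So Theorem \ref{main} contains the printed upper bound everywhere, and the printed lower bound in that range.

The printed lower bound fails when both points approach the boundary. For $x_d=y_d=\varepsilon$ and $r=1$ it has the order $\varepsilon^{\alpha/2}$, whereas $G_\HH(x,y)\approx\varepsilon^\alpha$. The intended statement is clear from \cite[Remark 5.4]{GR}, which compares $G_\HH$ for nearby points with the stable Green function
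$$
Cr^{\alpha-d}\int_0^{4x_dy_d/r^2}\frac{t^{\alpha/2-1}}{(1+t)^{d/2}}\,dt\approx\left[\left(\frac{x_dy_d}{r^2}\right)^{\alpha/2}\wedge1\right]r^{\alpha-d},\qquad d\ge2.
$$
This is exactly the expression in Theorem \ref{main}. It also agrees with the later estimates in \cite{CKS1,CKS2}, and we claim no priority for the correction.
\end{rem}

\end{document}
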